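\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Non-trivial Minkowski backgrounds in f(T) gravity beyond the linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We study which linear perturbations of boosted Minkowski tetrads in $f(\T)$ gravity come from exact solutions. For a generic boost, these are the perturbations that change the torsion scalar by a constant. For a boost depending on the transverse coordinates, the two-dimensional Cauchy datum found by Golovnev and Guzm\'an survives if and only if the level lines of the torsion scalar are curved and cross those of the rapidity. The Lorentzian sector then consists of exactly three wave fields, and the resulting exact solutions have a gradient instability arbitrarily close to Minkowski space. Our main tool is an explicit characteristic polynomial for the extra modes, valid on any vacuum solution whose torsion scalar has a non-null gradient.

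\end{abstract}

\section{Introduction}

Despite its wide use in cosmology, $f(\T)$ gravity is poorly understood as a dynamical system. Hamiltonian analyses give three \cite{Li,BN} or one \cite{FG} degrees of freedom beyond those of general relativity (GR). These modes do not propagate in linear cosmological perturbations \cite{GK,Bah}, and around the trivial Minkowski tetrad the action of the Lorentz variables starts at the fourth order \cite{BGKV}. This has led to a continuing discussion of strong coupling, see e.g.\ \cite{Hu}. The method of characteristics was applied in Refs.~\cite{Ong,Izumi,Chen}. These works showed that surfaces of constant $\T$ are characteristic and gave homogeneous solutions with non-unique evolution. To our knowledge, the characteristic polynomial of the extra modes on a general solution has not been obtained.

Golovnev and Guzm\'an \cite{GG} looked for the new modes around boosted and rotated tetrads of Minkowski space. For a boost along $x$ with rapidity $\lambda(z)$ they found Lorentz perturbations with non-trivial linear dynamics. Their solution contains a Cauchy datum $c_1(y,z)$ which depends on only two coordinates, the perturbation of the torsion scalar being $\tau=-2\lambda_zc_1$. They left open whether this datum is an artefact of the linear approximation or a property of the full theory. The later treatment of constant-$\T$ backgrounds in Ref.~\cite{LH} is also linear.

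We answer this question at the level of exact solutions. Our results are as follows.
\begin{enumerate}
\item On a vacuum solution with non-null $\partial_\mu\T$, the characteristics of the extra modes are the zeros of the sextic polynomial $Q$ of Eq.~\eqref{Q}. Where $Q\not\equiv0$, analytic Cauchy data obeying the constraints determine a unique local solution up to diffeomorphisms.
\item Around a generic boosted tetrad, a linear perturbation extends to exact solutions if and only if $\tau$ is constant.
\item For $\lambda=\lambda(y,z)$, near a point with $\tau\,d\tau\neq0$, a function $\tau(y,z)$ is realised by exact solutions if and only if its level line has non-zero curvature and $\lambda$ has non-zero derivative along that line. The purely Lorentz perturbations which extend are then given by three wave equations in the $(t,x)$ plane.
\item All the exact families of item 3 have complex characteristics, for either sign of the perturbation and however small it is. The Cauchy problem linearised around them is ill-posed.
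\end{enumerate}
The existence statements are local and concern real-analytic fields. The obstructions require only smoothness.

In Sec.~\ref{sec:gc} we write the field equations on the level surfaces of $\T$. The characteristics and the existence theorem are derived in Sec.~\ref{sec:cauchy}. We apply them to boosted backgrounds in Sec.~\ref{sec:boost}, treat the special case of Ref.~\cite{GG} in Sec.~\ref{sec:special}, and include rotations in Sec.~\ref{sec:rot}. We conclude in Sec.~\ref{sec:concl}.

\section{General considerations}
\label{sec:gc}

We use the pure tetrad formulation with $g_{\mu\nu}=\eta_{ab}E^a_\mu E^b_\nu$, signature $(+,-,-,-)$, inverse tetrad $e^\mu_a$ and flat connection $\Gamma^\alpha_{\mu\nu}=e^\alpha_a\partial_\mu E^a_\nu$. The symbols $\nabla$, $R$ and $G$ refer to the Levi-Civita connection. The contortion $K^\alpha{}_{\mu\nu}=e^\alpha_a\nabla_\mu E^a_\nu$ will be viewed as four Lorentz generators $K_\mu$ with matrix indices $\alpha$ and $\nu$. The torsion is $T^\alpha{}_{\mu\nu}=K^\alpha{}_{\mu\nu}-K^\alpha{}_{\nu\mu}$, its trace is $T_\mu=-K^\alpha{}_{\alpha\mu}$, and
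\begin{equation}
\label{defs}
2S_{\mu\nu\alpha}=K_{\nu\mu\alpha}+g_{\mu\nu}T_\alpha-g_{\mu\alpha}T_\nu,\qquad
\T=T_{\alpha\mu\nu}S^{\alpha\mu\nu}=[K_\mu,K_\nu]^{\mu\nu}.
\end{equation}
The vacuum equations are \cite{GK,GG}
\begin{equation}
\label{eom}
\E_{\mu\nu}\equiv f_TG_{\mu\nu}+\tfrac12(f-\T f_T)g_{\mu\nu}+2f_{TT}S_{\mu\nu\alpha}\partial^\alpha\T=0 .
\end{equation}
We take $f$ analytic, with $f(0)=0$ and with $f_Tf_{TT}\neq0$ at the values of $\T$ under consideration. The antisymmetric part of \eqref{eom} is then $A_{\mu\nu\alpha}\partial^\alpha\T=0$, where
\begin{equation}
A_{\mu\nu\alpha}=2(S_{\mu\nu\alpha}-S_{\nu\mu\alpha})=-T_{\alpha\mu\nu}-g_{\alpha\mu}T_\nu+g_{\alpha\nu}T_\mu .
\end{equation}
Since $A_{\mu\nu}{}^\mu=-2T_\nu$, this tensor vanishes only where the torsion does.

Two identities will be needed. Diffeomorphism invariance gives $\nabla^\mu\E_{\mu\nu}=0$ for every tetrad which obeys the antisymmetric equations \cite{Bianchi}. Also, for any covector $v$ and Lorentz generator $\Omega$ we have $[\Omega,K_\nu]^{\mu\nu}=\Omega^{\mu\rho}T_\rho+\frac12T^\mu{}_{\nu\rho}\Omega^{\nu\rho}$, so that \eqref{defs} gives exactly
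\begin{equation}
\label{shift}
\T[K_\mu+v_\mu\Omega]=\T[K_\mu]-\Omega^{\mu\nu}A_{\mu\nu\alpha}v^\alpha .
\end{equation}
This is the relation behind the one-parameter remnant symmetries of Ref.~\cite{FF}.

\subsection{Minkowski space}

By a Minkowski background we mean a tetrad with flat metric and $\T=0$. A linear perturbation $\delta E$, with $\tau=\delta\T$, obeys
\begin{equation}
\label{lin}
f_T(0)\,\delta G_{\mu\nu}+2f_{TT}(0)S_{\mu\nu\alpha}\partial^\alpha\tau=0,
\qquad\text{and hence}\qquad A_{\mu\nu\alpha}\partial^\alpha\tau=0 .
\end{equation}
As in the theory of linearisation stability \cite{FM}, we call $\delta E$ \emph{integrable} if there is a smooth family of exact solutions $E+\epsilon\,\delta E+O(\epsilon^2)$ near the point considered. We call a function $\tau$ \emph{realised} if it belongs to some integrable $\delta E$.

For such a family, $u=\T/\epsilon=\tau+\epsilon u_1+\ldots$ is smooth in $\epsilon$. We promote $u$ to an independent field and replace \eqref{eom} by
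\begin{equation}
\label{sys}
A_{\mu\nu\alpha}\partial^\alpha u=0,\qquad \T=\epsilon u,\qquad \E_{\mu\nu}=0,
\end{equation}
with $\epsilon u$ substituted for $\T$ everywhere in $\E_{\mu\nu}$. For $\epsilon\neq0$ this system is equivalent to \eqref{eom}. At $\epsilon=0$ it is solved by the pair $(E,\tau)$, and so it retains the foliation which the original equations lose in this limit. The terms of first order in $\epsilon$ give $\delta\T=\tau$, Eq.~\eqref{lin}, and one new condition,
\begin{equation}
\label{second}
\delta(A_{\mu\nu}{}^\alpha)\,\partial_\alpha\tau+A_{\mu\nu}{}^\alpha\partial_\alpha u_1=0 .
\end{equation}

\subsection{Level surfaces of the torsion scalar}

Let $\partial_\mu u=Nn_\mu$ with $N>0$ and $n^\mu n_\mu=\sigma=\pm1$. We call the level surfaces of $u$ leaves. Indices $i,j,l$ are tangent to them, and an index $n$ means contraction with $n^\mu$. The leaves have metric $h_{ij}$, covariant derivative $D_i$ and extrinsic curvature $L_{ij}=\nabla_in_j$. For a tangent tensor $X_{ij}$ we write $X_i$ for the vector $X_i{}^j\partial_j$. Define
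\begin{equation}
(U\times V)_i=\varepsilon_{ijl}U^jV^l,\qquad \langle X,Y\rangle=\tr X\,\tr Y-X_i{}^jY_j{}^i .
\end{equation}
The determinant of $h$ has sign $-\sigma$, and therefore
\begin{equation}
\label{cross}
U\times(V\times W)=-\sigma\left[(U\cdot W)V-(U\cdot V)W\right],\qquad
\varepsilon^{ijl}(X_i\times Y_j)_l=-\sigma\langle X,Y\rangle .
\end{equation}

A Lorentz generator $\Omega$ can be represented by a complex tangent vector $w$ through
\begin{equation}
\label{rep}
\Omega n=\im w,\qquad \Omega V=\re w\times V-\sigma(\im w\cdot V)\,n\quad\text{for tangent }V.
\end{equation}
By \eqref{cross}, commutators then become cross products. This is the self-dual decomposition familiar from the Ashtekar variables \cite{Ash}. Let $b_i+\ii m_i$ represent $K_i$, so that $m_{ij}=K_{jin}$, and put
\begin{equation}
Z_{ij}=b_{ij}+\ii(L_{ij}+m_{ij}),\qquad a^i=\varepsilon^{ijl}Z_{jl}.
\end{equation}
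Substituting $T_n=-\tr m$ and $T_j=-K^i{}_{ij}-\sigma K_{nnj}$ into \eqref{defs}, we find
\begin{equation}
\label{S}
2S_{ijn}=m_{ij}-h_{ij}\tr m,\qquad 2S_{njn}=\sigma\re a_j,\qquad S_{\mu nn}=0 .
\end{equation}
Thus the antisymmetric equations read $a^i=0$. They say that $b_{ij}$ and $m_{ij}$ are symmetric.

If $c$ represents $K_n$, the split $\T=[K_i,K_j]^{ij}+2\sigma[K_i,K_n]^i{}_n$ gives
\begin{equation}
\label{T}
\sigma\T=\langle b,b\rangle-\langle m,m\rangle+2\im(a\cdot c).
\end{equation}

Along a leaf, the teleparallel connection differs from $D_i$ by the generator $Z_i$, and the Levi-Civita connection differs from $D_i$ by $\ii L_i$. Flatness of the former and the Gauss--Codazzi equations for the latter give
\begin{equation}
\label{flat}
D_iZ_j-D_jZ_i+Z_i\times Z_j+L_i\times L_j+{\cal R}_{ij}=0,\qquad
D_iL_{jl}-D_jL_{il}=R_{lnij},
\end{equation}
where ${\cal R}_{ij}\times V$ is the tangent part of $R^\mu{}_{\nu ij}V^\nu$. Contracting the first equation with $\varepsilon^{ijl}$ and using $\varepsilon^{ijl}({\cal R}_{ij})_l=-R^{ij}{}_{ij}=2\sigma G_{nn}$, we obtain the identity
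\begin{equation}
\label{div}
2\sigma D_ia^i=\langle Z,Z\rangle+\langle L,L\rangle-2G_{nn}.
\end{equation}

On a solution we have $a^i=0$, while $\E_{nn}=0$ gives $2G_{nn}=\sigma(\T-f/f_T)$. Equation \eqref{T} and the real and imaginary parts of \eqref{div} then become three algebraic relations,
\begin{equation}
\label{alg}
\langle b,L+m\rangle=0,\qquad
\langle L,m\rangle=\frac{\sigma f}{2f_T},\qquad
\langle b,b\rangle-\langle m,m\rangle=\sigma\T .
\end{equation}

Finally, a Lorentz perturbation $\delta E^a_\mu=E^a_\nu s^\nu{}_\mu$ changes the connection matrix $\Gamma_\mu$ by $\partial_\mu s+[\Gamma_\mu,s]$. If $w$ represents $s$, then at fixed $u$ and for symmetric $Z$,
\begin{equation}
\label{var}
\delta Z_i=D_iw+Z_i\times w,\qquad
\delta a^i=(\curl w)^i+\sigma\left(h^{ij}\tr Z-Z^{ij}\right)w_j,
\end{equation}
where $(\curl w)^i=\varepsilon^{ijl}D_jw_l$.

\section{Characteristics and exact solutions}
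\label{sec:cauchy}

Take synchronous coordinates, $g_{00}=1$ and $g_{0I}=0$ with $I=1,2,3$, such that $\partial_3u\neq0$. A dot will denote $\partial_0$. On each leaf we use the coordinates $x^0$ and $x^A$, $A=1,2$, so that the time derivative along a leaf is $\bar\partial_0=\partial_0-(\dot u/\partial_3u)\partial_3$. We write $E=\Lambda\bar E(g)$, with a Lorentz matrix $\Lambda$ and a fixed analytic choice of tetrad $\bar E(g)$ for each metric.

For the thirteen real unknowns $g_{IJ}$, $\Lambda$, $u$, we select thirteen real consequences of \eqref{sys}:
\begin{equation}
\label{red}
\begin{gathered}
a^A=0,\qquad \langle Z,Z\rangle+\langle L,L\rangle=2G_{nn},\\
\langle b,b\rangle-\langle m,m\rangle=\sigma\epsilon u,\qquad \E_{(IJ)}=0 .
\end{gathered}
\end{equation}
We supplement them by the constraints
\begin{equation}
\label{con}
a^0=0,\qquad \E_\mu{}^0=0 .
\end{equation}
The constraints involve only the Cauchy data $g_{IJ},\dot g_{IJ},\Lambda,u,\dot u$ and their spatial derivatives. For $a^0\propto Z_{12}-Z_{21}$ this is clear. For $\E_\mu{}^0$ it follows from $S_\mu{}^{0\alpha}=-S_\mu{}^{\alpha0}$ and from \eqref{S} applied to the surfaces $x^0=\text{const}$.

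If the constraints hold initially, then \eqref{red} implies all of \eqref{sys}. Indeed, by \eqref{div} the first line of \eqref{red} gives $\bar\partial_0(\sqrt{|h|}\,a^0)=0$. Hence $a^i=0$, and $\T=\epsilon u$ by \eqref{T}. Then $\nabla^\mu\E_{\mu\nu}=0$ becomes a homogeneous linear system for $\E_{0\nu}$, solved for $\dot\E_{0\nu}$. Its spatial components give $\E_{0I}=0$, and its time component then gives $\E_{00}=0$. This argument also applies to formal power series in $x^0$.

\subsection{The characteristic polynomial}
\label{sec:char}

Linearise \eqref{red} around a solution of \eqref{sys}, and write the Lorentz perturbation as $w_i=D_i\chi+v_i$ with $v_0=0$. The unknowns are now $\delta g_{IJ}$, $\delta u$ and the complex fields $\chi$ and $v_A$. By \eqref{var}, the equations $\delta a^A=0$ are of first order in all of them, and we apply $\bar\partial_0$ to these equations. The result is a square system of second order.

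Let $\xi$ be a covector, possibly complex, for which $\xi_0$, $\xi^\mu\xi_\mu$ and the symbol $\bar\xi_0$ of $\bar\partial_0$ are non-zero. Second derivatives of $v_A$ occur only in $\bar\partial_0\delta a^A$, and only as $\bar\partial_0^2v_A$. The principal symbol is therefore block triangular, with an invertible $v$ block. In the other nine equations the second derivatives enter through $\delta G_{\mu\nu}$ and through
\begin{equation}
\label{amp}
(\delta b_{ij},\,\delta L_{ij},\,\delta m_{ij})=(\beta,\,\alpha,\,\mu)\,\xi_i\xi_j,
\end{equation}
where $\beta$, $\alpha$, $\mu$ are the amplitudes of $\re\chi$, $\delta u/N$, $\im\chi$.

Note that a symmetric tensor transverse to $\xi$ vanishes if its $IJ$ components do, since $\xi_0\neq0$. This has two consequences. First, $\delta G_{IJ}=0$ implies $\delta G_{\mu\nu}=0$. For non-null $\xi$ this makes $\delta g_{\mu\nu}$ a pure gauge, which must vanish in the synchronous gauge. So the six equations $\delta\E_{(IJ)}=0$ determine $\delta g_{IJ}$. Second, by \eqref{S} the torsion term in $\delta\E_{\mu\nu}$ is proportional to the tangent tensor $\mu\,(\xi_i\xi_j-h_{ij}\xi_l\xi^l)$, which is transverse to both $\xi$ and $n$. So those six equations imply $\delta\E_{\mu\nu}=0$, and thus $\delta G_{nn}=0$.

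With the notation
\begin{equation}
\hat X=\langle X,\xi\otimes\xi\rangle=\left(h^{ij}\tr X-X^{ij}\right)\xi_i\xi_j,
\end{equation}
the three remaining equations are the variations of the left-hand sides of \eqref{alg}:
\begin{equation}
\label{M}
{\cal M}(\xi)\begin{pmatrix}\beta\\ \alpha\\ \mu\end{pmatrix}=0,\qquad
{\cal M}(\xi)=\begin{pmatrix}\hat L+\hat m&\hat b&\hat b\\ 0&\hat m&\hat L\\ \hat b&0&-\hat m\end{pmatrix}.
\end{equation}
\emph{Away from the light cone and from the coordinate-dependent planes $\xi_0\bar\xi_0=0$, the characteristic determinant is thus a non-vanishing multiple of}
\begin{equation}
\label{Q}
Q(\xi)=\det{\cal M}(\xi)=(\hat L-\hat m)\,\hat b^2-(\hat L+\hat m)\,\hat m^2 .
\end{equation}
This polynomial is covariant, has degree six and does not contain $f$. It depends only on the part of $\xi$ tangent to the leaves. In particular $Q(n)=0$, which recovers the result of Ref.~\cite{Izumi} that the leaves are characteristic.

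\subsection{The Cauchy problem}
\label{sec:ck}

Consider an analytic solution of \eqref{sys}, at any value of $\epsilon$ including zero, with $Q(dx^0)\neq0$ at a point of the surface $x^0=0$. We show that \emph{all nearby analytic Cauchy data obeying \eqref{con} determine a unique local analytic solution, which depends analytically on $\epsilon$ if the data do.}

The highest time derivatives in \eqref{red} are $\ddot g_{IJ}$, $\dot\Lambda$ and $\ddot u$, and they appear undifferentiated. Varying $\dot\Lambda$ and $\ddot u$ amounts to varying $b_{0j}$, $m_{0j}$ and $L_{00}$ independently, with the other components fixed. For a variation in the kernel of the Jacobian, $\delta a^A=0$ gives $\delta b_{0A}=\delta m_{0A}=0$. We are left with \eqref{amp} for $\xi=dx^0$, and the calculation above shows that the variation vanishes. By the implicit function theorem, \eqref{red} can be solved for these thirteen derivatives. It therefore has a unique solution as a formal power series in $x^0$, and this series satisfies all of \eqref{sys}.

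To prove convergence, consider the list of formal series
$$U=(g_{IJ},\ \partial_\mu g_{IJ},\ \Lambda,\ u,\ \partial_\mu u,\ b_{ij},\ L_{ij},\ m_{ij}).$$
Every entry of $\dot U$ is an analytic function of $\epsilon$, $U$ and $\partial_IU$:
\begin{itemize}
\item For $g_{IJ}$, $u$ and their spatial derivatives this is trivial.
\item The derivatives $\dot\Lambda$ and $\ddot u$ are read off from the definitions of $b_{0j}$, $m_{0j}$ and $L_{00}$.
\item The equations $\E_{IJ}=0$ and \eqref{S} give $\ddot g_{IJ}$, and with it the Riemann tensor.
\item The $(0,A)$ components of \eqref{flat} give $\dot Z_{Aj}$ and $\dot L_{Aj}$. By symmetry this covers all components of $b$, $L$, $m$ except the $00$ ones.
\item Differentiating \eqref{alg} in time gives $\dot b_{00}$, $\dot L_{00}$ and $\dot m_{00}$, since their coefficient matrix is ${\cal M}(dx^0)$ up to normalisation of the rows.
\end{itemize}
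So $U$ is the formal solution of a first order Cauchy--Kovalevskaya system with analytic data, and it converges. Treating $\epsilon$ as one more spatial variable gives the analytic dependence on $\epsilon$.

\subsection{Integrable perturbations}
\label{sec:int}

We now return to an analytic Minkowski background. Let $\tau$ be an analytic solution of $A_{\mu\nu\alpha}\partial^\alpha\tau=0$ with non-null gradient, and compute $Q$ from the background tetrad and the level surfaces of $\tau$. \emph{If $Q\not\equiv0$ at a point, then $\tau$ is realised near that point. Moreover, an analytic linear perturbation with $\delta\T=\tau$ is integrable whenever \eqref{second} has an analytic solution $u_1$.}

In both cases we start from a solution of \eqref{sys} modulo $\epsilon^k$, namely $(E,\tau)$ with $k=1$ or $(E+\epsilon\,\delta E,\tau+\epsilon u_1)$ with $k=2$. Timelike covectors form an open set, so we can choose inertial coordinates with $Q(dx^0)\neq0$. Then $dx^0\wedge d\tau\neq0$, and we may assume $\partial_3\tau\neq0$. We continue these coordinates analytically in $\epsilon$ to synchronous ones. The Cauchy data of the approximate solution violate \eqref{con} by $O(\epsilon^k)$, and we correct them in two steps.

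First, apply the finite Lorentz transformation generated by $w_i=\vartheta\,\partial_ix^0$, with a complex function $\vartheta$. Derivatives of $\vartheta$ enter $Z_{ij}$ only as $\partial_i\vartheta\,\partial_jx^0$, and so they are absent from $a^0$. By \eqref{var},
$$\frac{\partial a^0}{\partial\vartheta}=\sigma\left[\hat b+\ii(\hat L+\hat m)\right]_{\xi=dx^0}$$
on the background. This is non-zero because $Q(dx^0)\neq0$. Hence $a^0=0$ fixes $\vartheta$ algebraically. It depends on the metric data only through $g_{IJ}$ and $\partial_\mu g_{IJ}$.

Second, substitute this $\vartheta$ into $\E_\mu{}^0=0$, and take $g_{11}$, $\dot g_{11}$, $\dot g_{13}$, $\dot g_{23}$ as the unknowns. The equations contain at most second spatial derivatives of $g_{11}$ and first spatial derivatives of the other three. At $\epsilon=0$ they are the vacuum constraints of GR, which near flat data can be solved for $\partial_3^2g_{11}$, $\partial_3\dot g_{11}$, $\partial_3\dot g_{13}$, $\partial_3\dot g_{23}$. The same is then true for small $\epsilon$. We apply the Cauchy--Kovalevskaya theorem in the $x^3$ direction, with initial values taken from the approximate data.

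By uniqueness at each order in $\epsilon$, both corrections are $O(\epsilon^k)$. For the same reason the exact solution given by Sec.~\ref{sec:ck} agrees with the approximate one modulo $\epsilon^k$. This proves the claim. The construction also counts the extra data. The eight functions $\Lambda,u,\dot u$ are subject to one complex condition, which leaves six free functions of three coordinates in addition to those of GR.

The case of constant $\tau$ is simpler. \emph{Where the background torsion is non-zero, every analytic linear perturbation with constant $\tau$ is integrable.} Here $\delta G_{\mu\nu}=0$. The same Cauchy--Kovalevskaya steps, applied to the Einstein equations alone, extend $\delta g_{\mu\nu}$ to a family of metrics with
$$G_{\mu\nu}=\tfrac12\left(\epsilon\tau-\frac{f(\epsilon\tau)}{f_T(\epsilon\tau)}\right)g_{\mu\nu},$$
since this cosmological constant is $O(\epsilon^2)$. Choose tetrads $E+\epsilon\,\delta E+O(\epsilon^2)$ for these metrics. They have $\T=\epsilon\tau+O(\epsilon^2)$. Multiplying them by $\exp(\vartheta\Omega)$, with real $\vartheta$ and a constant generator $\Omega^a{}_b$, shifts $K_\mu$ by $\Omega\,\partial_\mu\vartheta$. We can choose $\Omega$ so that the vector $\Omega^{\mu\nu}A_{\mu\nu}{}^\alpha$ is non-zero. By \eqref{shift}, the condition $\T=\epsilon\tau$ is then solved by one integration along this vector, with $\vartheta=O(\epsilon^2)$. The resulting tetrads solve \eqref{eom}.

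\section{Boosted Minkowski backgrounds}
\label{sec:boost}

The boosted tetrad of Ref.~\cite{GG} is $E=\exp(\lambda B)$, where $B$ exchanges $\partial_t$ and $\partial_x$ and annihilates $\partial_y$ and $\partial_z$. It has $K_\mu=B\,\partial_\mu\lambda$, and therefore $\T=0$ for any function $\lambda$. We assume $d\lambda\neq0$. The linear antisymmetric equations are
\begin{equation}
\label{linboost}
\lambda_y\tau_t=\lambda_t\tau_y,\qquad \lambda_z\tau_t=\lambda_t\tau_z,\qquad
\lambda_y\tau_x=\lambda_x\tau_y,\qquad \lambda_z\tau_x=\lambda_x\tau_z .
\end{equation}

Call the boost generic if neither $(\lambda_t,\lambda_x)$ nor $(\lambda_y,\lambda_z)$ vanishes. Then \eqref{linboost} says that $d\tau$ is proportional to $d\lambda$, so the linear theory allows $\tau$ to be an arbitrary function of $\lambda$.

Suppose that such a $\tau$ is realised, and consider a point with $d\tau\neq0$. The background contortion there has the form $\Omega\,\partial_\mu\tau$. Continuing $\Omega$ smoothly to a generator for the perturbed metric, we have $K_\mu-\Omega\,\partial_\mu u=O(\epsilon)$ along the exact family. Equation \eqref{shift} and the antisymmetric equations give
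$$\T=\T[K_\mu-\Omega\,\partial_\mu u]=O(\epsilon^2),$$
so $\tau$ vanishes at this point. Thus $\tau\,d\tau=0$ everywhere, and $\tau$ is constant. The argument covers null gradients too. Together with Sec.~\ref{sec:int}, it shows that \emph{around a generic boost, an analytic linear perturbation is integrable if and only if $\tau$ is constant.}

If $\lambda=\lambda(t,x)$, then \eqref{linboost} allows any $\tau(t,x)$. For non-null $d\tau$, let $r$ be the arclength along a level line in the $(t,x)$ plane, oriented so that $Bn=\partial_r$. Let $P$ be the projector onto $\partial_r$, and define the curvature $\kappa$ of the line by $L=\kappa P$. Then $b=0$ and $m=\lambda_rP$, so that
$$Q=\lambda_r^2(\kappa+\lambda_r)(\xi_y^2+\xi_z^2)^3 .$$
Hence $\tau$ is realised wherever $\lambda_r(\kappa+\lambda_r)\neq0$. By \eqref{lin} and \eqref{S} it then sources $\delta G_{yy}$ and $\delta G_{zz}$. This case is therefore an exception to the decoupling of metric and Lorentz perturbations stated in Ref.~\cite{GG}.

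\section{The special case}
\label{sec:special}

We now take $\lambda=\lambda(y,z)$, which includes the example $\lambda(z)$ of Ref.~\cite{GG}. Equations \eqref{linboost} give $\tau=\tau(y,z)$, and the source in \eqref{lin} vanishes.

Where $d\tau\neq0$, the leaves are products of the $(t,x)$ plane with the level lines of $\tau$ in the $(y,z)$ plane, and $\sigma=-1$. Again let $r$, $\kappa$ and $P$ be the arclength, curvature and tangent projector of these lines. We orient the leaves so that $\partial_r\times V=BV$. On the background,
\begin{equation}
\label{back}
b=\lambda_rP,\qquad L=\kappa P,\qquad m=0,\qquad Q=\kappa\lambda_r^2\left(\xi_t^2-\xi_x^2\right)^3 .
\end{equation}

Suppose that $\tau$ is realised, with any accompanying metric perturbation. Regard $b$, $L$, $m$ as spacetime tensors with one upper and one lower index, so that $\langle\cdot,\cdot\rangle$ does not involve the metric. Put $b_1=\langle P,\delta b\rangle$, $L_1=\langle P,\delta L\rangle$ and $m_1=\langle P,\delta m\rangle$. Since $f/f_T=\epsilon\tau+O(\epsilon^2)$, the first order of \eqref{alg} is
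\begin{equation}
\label{first}
\kappa b_1+\lambda_r(L_1+m_1)=0,\qquad 2\kappa m_1=-\tau,\qquad 2\lambda_rb_1=-\tau .
\end{equation}
For $\tau\neq0$ this requires $\kappa\lambda_r\neq0$. By \eqref{back}, that is also the sufficient condition of Sec.~\ref{sec:int}. We conclude that \emph{near a point with $\tau\,d\tau\neq0$, an analytic function $\tau(y,z)$ is realised if and only if $\kappa\lambda_r\neq0$ at that point, that is}
\begin{equation}
\label{crit}
\left(\lambda_y\tau_z-\lambda_z\tau_y\right)\left(\tau_z^2\tau_{yy}-2\tau_y\tau_z\tau_{yz}+\tau_y^2\tau_{zz}\right)\neq0 .
\end{equation}

Locally, a generic datum $c_1(y,z)$ therefore survives in the full theory. The integrable perturbations do not form a linear space, however. For $\lambda=z$, both functions $\tau=1+y\pm z^2$ are realised near the origin, while their sum is not. No plane wave in $y$ and $z$ is realised either.

There is also a global obstruction. \emph{If a smooth $\tau(y,z)$ tends to zero at infinity and is realised near every point of the plane, then $\tau\equiv0$.} Otherwise, by Sard's theorem, $\tau$ takes a non-zero regular value. The corresponding level set is compact and contains a closed curve. At a maximum of $\lambda$ on this curve we have $\lambda_r=0$, which contradicts \eqref{first}.

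\subsection{Lorentzian perturbations}

Assume \eqref{crit}. We can find all the integrable purely Lorentz perturbations by solving \eqref{second}. Let $w$ represent the generator $s$ as in \eqref{rep}, and let $\parallel$ denote projection onto the $(t,x)$ plane. Put
$$\zeta=\lambda_r+\ii\kappa,\qquad \rho=u_1/N,\qquad \Box=\partial_t^2-\partial_x^2 .$$
The background has $Z=\zeta P$, and none of $\zeta$, $N$, $\lambda_n$ depends on $t$ or $x$.

We combine the components of an antisymmetric tensor $X_{\mu\nu}$ into $\sigma X_n{}^l+\frac{\ii}{2}\varepsilon^{lij}X_{ij}$. By \eqref{S} and \eqref{var}, the first term of \eqref{second} becomes $N\delta a=N(\curl w-\zeta w_\parallel)$. The second term follows from the background expression $A_{\mu\nu\alpha}V^\alpha=\lambda_\mu(BV)_\nu-\lambda_\nu(BV)_\mu$. The result is
\begin{equation}
\curl w-\zeta w_\parallel=(\lambda_nB+\ii\lambda_r)\nabla_\parallel\rho .
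\end{equation}
The $r$ component is $\partial_tw_x=\partial_xw_t$, so that $w_\parallel=\nabla_\parallel\chi$ for a complex function $\chi$. Since $(\curl w)_\parallel=B(\nabla_\parallel w_r-\partial_rw_\parallel)$, the other two components are
\begin{equation}
\label{wr}
B\nabla_\parallel\left(w_r-\partial_r\chi-\lambda_n\rho\right)=\nabla_\parallel\left(\zeta\chi+\ii\lambda_r\rho\right).
\end{equation}
They can be solved for $w_r$ exactly when $\Box(\zeta\chi+\ii\lambda_r\rho)=0$, and they then fix $w_r$ up to a function of $y$ and $z$.

It remains to impose $\delta\T=\tau$. Once \eqref{second} holds, \eqref{T} gives $\delta\T=-2\lambda_rb_1$. A change of the foliation alone keeps $b$ of rank one, and rank one tensors obey $\langle X,X\rangle=0$, so $u_1$ does not contribute to $b_1$. Hence $b_1=\Box\re\chi$ by \eqref{var}. The three real conditions are equivalent to
\begin{equation}
\label{waves}
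\Box\re\chi=-\frac{\tau}{2\lambda_r},\qquad
\Box\im\chi=-\frac{\tau}{2\kappa},\qquad
\Box\rho=\frac{\tau}{2}\left(\frac1\kappa+\frac{\kappa}{\lambda_r^2}\right).
\end{equation}

\emph{An analytic purely Lorentz perturbation with $\delta\T=\tau$ is integrable if and only if it is built from a solution of \eqref{waves} through $w_\parallel=\nabla_\parallel\chi$ and \eqref{wr}.} The three fields are not redundant, since $w$ determines them up to functions of $y$ and $z$. In the linear theory the six Lorentz parameters obey a single equation for given $\tau$. Integrability leaves three independent waves, travelling along the boost axis at the speed of light.

\subsection{Instability of the exact solutions}

On the background the three waves share the triple characteristic cone of Eq.~\eqref{back}. We now show how it splits at $\epsilon\neq0$. Take any exact family with $\tau\,d\tau\neq0$ at a point, and any fixed timelike covector $\theta$ there. Consider $\xi=dr+\omega\theta$ with $\omega=O(|\epsilon|^{1/2})$, where $dr$ is the unit covector along the level line.

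At $\epsilon=0$ we have $(\hat b,\hat L,\hat m)=(\lambda_r,\kappa,0)\,\omega^2(\theta_t^2-\theta_x^2)$. At $\omega=0$ the tensor $\xi_i\xi^j$ has rank one for all $\epsilon$ and reduces to $-P$ on the background. Its variation is therefore orthogonal to $P$, and the first order terms of $(\hat b,\hat L,\hat m)$ are $-\epsilon(b_1,L_1,m_1)$. These are completely fixed by \eqref{first}. Defining
$$C=\frac{\epsilon\tau}{2\lambda_r^2},\qquad \nu=\frac{\lambda_r^2}{\kappa^2}>0,\qquad \omega^2(\theta_t^2-\theta_x^2)=CY,$$
we get, up to $O(|\epsilon|^{3/2})$,
$$\hat b=C\lambda_r(Y+1),\qquad \hat L=C\kappa(Y-1-\nu),\qquad \hat m=C\kappa\nu .$$
Consequently
\begin{equation}
Q=C^3\kappa\lambda_r^2\left[F(Y)+O(|\epsilon|^{1/2})\right],\qquad
F(Y)=(Y-1-2\nu)(Y+1)^2-\nu(Y-1).
\end{equation}
The cubic $F$ is monic, with $F(-1)=2\nu>0$ and $F(0)=-1-\nu<0$. Its roots therefore satisfy
$$Y_1<-1<Y_2<0<Y_3 .$$
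In the variable $\omega/|\epsilon|^{1/2}$ they give six simple roots, which persist under small corrections. So the zeros of $Q$ are simple and obey
\begin{equation}
\label{disp}
\omega^2=\frac{Y_j\,\T}{2\lambda_r^2(\theta_t^2-\theta_x^2)}\left(1+O(|\epsilon|^{1/2})\right),\qquad j=1,2,3 .
\end{equation}
\emph{For all sufficiently small $\epsilon\neq0$, four of these frequencies are non-real if $\T>0$, and two are non-real if $\T<0$.}

For analytic families this implies ill-posedness in the sense of Hadamard, by the argument of Lax \cite{Lax}. Fix $\epsilon$, take synchronous coordinates with $dx^0\propto\theta$ at the point, and choose a root with $\im\omega<0$. The corresponding $\xi$ is non-null, and both $\xi_0$ and $\bar\xi_0$ are non-real. It is thus a simple characteristic of the square system of Sec.~\ref{sec:char}. For a simple characteristic of a linear system with analytic coefficients, geometric optics gives a formal solution
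$$e^{\ii k\Phi}\sum_{p\geq0}k^{-p}\Psi_p,\qquad \Psi_0\neq0,$$
with $\Phi$ real at $x^0=0$ and $d\Phi=\xi$ at the point. Here the eikonal and transport equations are solved by the Cauchy--Kovalevskaya theorem.

This series also obeys the constraints. The quantities $\delta a^A$, $\delta a^0$ and $\delta\E_{0\nu}$ satisfy in turn the homogeneous equations of Sec.~\ref{sec:cauchy}, whose symbols are invertible for $\xi_0\bar\xi_0\neq0$, and so they vanish order by order in $1/k$. Truncations of the series therefore solve the full linearised equations with a relative error of any desired power of $1/k$. The derivatives of their Cauchy data grow polynomially in $k$, while the perturbations themselves grow exponentially in $k$ for $x^0>0$. Hence on no small compact neighbourhood can a perturbation be bounded by finitely many derivatives of its data and sources. The growth is not a gauge effect, since the residual transformations of the synchronous gauge have $\xi_0=0$.

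\section{Boost combined with rotation}
\label{sec:rot}

The more general background of Ref.~\cite{GG} is $E=\exp(\lambda B+\psi J)$, where $J$ generates rotations of the $(y,z)$ plane. It was found there that the linear equations generically force $\tau$ to be constant. By Sec.~\ref{sec:int}, every analytic linear perturbation of such a background is integrable.

If $\lambda$ and $\psi$ depend only on $y$ and $z$, every $\tau(y,z)$ solves the linear antisymmetric equations. Orienting its level lines so that $Jn=\partial_r$, we have $b=\lambda_rP$, $L=\kappa P$ and $m=\psi_rP$. Therefore
\begin{equation}
Q=\left[(\kappa-\psi_r)\lambda_r^2-(\kappa+\psi_r)\psi_r^2\right]\left(\xi_t^2-\xi_x^2\right)^3,
\end{equation}
and an analytic $\tau$ is realised wherever the square bracket is non-zero. For straight level lines the bracket equals $-\psi_r(\lambda_r^2+\psi_r^2)$. Thus a function $\tau(y)$ with $\tau_y\neq0$ is realised around a pure rotation $\psi(z)$ with $\psi_z\neq0$, although it is never realised around a pure boost $\lambda(z)$. The linear antisymmetric equations impose the same condition on $\tau$ for these two backgrounds.

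\section{Discussion and conclusions}
\label{sec:concl}

Ref.~\cite{GG} named two possibilities for the Cauchy data which depend on an incomplete set of coordinates: they might reduce to constants at higher orders, or they might persist. We have shown that both occur. The free function allowed around a generic boost reduces to a constant. The function $c_1(y,z)$ of the special case persists in exact solutions under the open condition \eqref{crit}, although the perturbation of $\T$ which it describes cannot be localised in the transverse plane.

The results also clarify the counting of modes. When $\tau$ is constant, every linear Lorentz perturbation is integrable, including its arbitrary functions of time. This agrees with the discussions of remnant symmetry in Refs.~\cite{FF,Chen}. When $\tau$ obeys \eqref{crit}, the evolution of analytic data is unique and requires six extra functions. This is the number found for generic configurations in Refs.~\cite{Li,BN}, and the corresponding three modes appear explicitly in \eqref{waves}. The two kinds of solutions meet at the same Minkowski tetrad, and the linearised equations do not distinguish their mode content.

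The instability \eqref{disp} is of a different kind from the non-uniqueness found in Refs.~\cite{Ong,Izumi}, where the initial surface is characteristic. Here the initial surface is not characteristic, all three modes are present, and at least one of them grows at a rate proportional to its wave number times $\sqrt{|\T|}$. The function $f$ does not enter this rate, so the instability cannot be removed by a choice of model with $f_T(0)f_{TT}(0)\neq0$.

Some cases remain undecided. We have not treated null gradients of $\tau$ outside the case of a generic boost, the points with $\tau\,d\tau=0$ at which \eqref{crit} fails, or the foliations with $Q\equiv0$ for $\lambda(t,x)$ and for rotated backgrounds. We also do not claim that every solution of the theory has complex characteristics. For a given vacuum solution with non-null $\partial_\mu\T$ and $Q\not\equiv0$, that question is now reduced to finding the roots of \eqref{Q}.

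\end{document}
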